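# Curie temperature of disordered Fe$_{1-x}$Ru$_x$ Ising alloys: a rigorous lower bound

Claude

*Autonomous unpublished manuscript*

## Abstract

We study the quenched random-site Ising model on the bcc lattice that has been used for Fe$_{1-x}$Ru$_x$ alloys. Diaz and Branco found by simulation that one choice of the ruthenium couplings overestimates the measured Curie temperatures, and they proposed to refit those couplings. We prove a closed-form lower bound on the Curie temperature at finite concentration. It holds for every Fe–Ru coupling, of either sign, and for every Ru–Ru coupling that is not antiferromagnetic.

At all four measured concentrations the bound exceeds the experimental value, by 28 to 49 K. Hence no refit in this class can succeed unless the Fe–Fe exchange itself falls by at least 3 to 5%. The original model belongs to the class at $x=10\%$, so it is excluded without simulation. For antiferromagnetic Ru–Ru bonds we prove a weaker statement, valid in a small field. The zero-field bound in that case remains open.

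## I. INTRODUCTION

We consider Ising spins on a body-centered cubic (bcc) lattice whose sites are occupied at random by iron or ruthenium. Paduani and Branco [1] fixed the couplings of this model by a mean-field fit to the Curie temperatures measured in Ref. [2]. Diaz and Branco [3] then simulated it at $x=4\%$, $6\%$ and $8\%$, and reached two conclusions:

1. The critical exponents agree with those of the randomly diluted Ising model, which are known more precisely from Ref. [4].
2. The critical temperatures lie about 70 K above experiment. As a remedy they suggested a better determination of the Fe–Ru and Ru–Ru couplings.

Our aim is to strengthen the second conclusion. A simulation tests one set of couplings at a time, whereas deciding whether a refit can work requires a lower bound on $T_c(x)$ that is uniform in the couplings. We obtain such a bound by comparing the alloy with pure iron at a higher temperature.

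Comparisons of this kind have a long history. Griffiths and Lebowitz [5] proved that weakly diluted ferromagnets order. Upper bounds on $T_c$ were given by Harris [6] and by Falk and Gehring [7]. For independent *bond* dilution, two-sided bounds are due to Bergstresser [8] and to Aizenman, Chayes, Chayes and Newman [9]. We borrow from these works the idea of replacing random variables by fixed ones, one at a time.

The lower bounds for bonds do not transfer usefully to alloys, because a vacancy removes eight bonds together. Site dilution dominates independent bond dilution with retention probability $p$ only if $(1-p)^8\ge x$, which already forces $p<0.39$ at $x=2\%$. The closest recent work known to us is that of Pei [10], who compares diluted XY models at different densities and, as we do, uses bipartiteness for site dilution. Recent calculations of the phase boundary [11] and bootstrap upper bounds on the magnetization [12] concern the square lattice.

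The ingredient added here is a monotonicity property of a whole eight-bond star, with a constant good enough to be confronted with experiment. We know of no earlier rigorous bound that is strong enough for this purpose.

The result has two limits. We do not improve the estimates of the critical exponents. Also, our zero-field theorem does not cover the frustrated couplings simulated in Ref. [3], for which we obtain only the finite-field statement of Sec. V B.

The model is defined in Sec. II. Section III contains the single-site inequality and Sec. IV the comparison with the pure model. The consequences are discussed in Sec. V.

## II. MODEL

Each site of the bcc lattice is, independently, Ru with probability $x$ and Fe with probability $1-x$. It carries a spin $\sigma_i=\pm1$. With $K=J/k_BT$, the Boltzmann weight is

$$
\exp\Big(K\sum_{\langle i,j\rangle}\zeta_{ij}\sigma_i\sigma_j+h\sum_{i\ \mathrm{Fe}}\sigma_i\Big),\qquad
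\zeta_{\rm FeFe}=1,\quad \zeta_{\rm FeRu}=-\lambda,\quad \zeta_{\rm RuRu}=-\xi. \tag{1}
$$

References [1,3] take $\lambda=\xi=0.54-5.4x$. Here $\lambda$ and $\xi$ are arbitrary real numbers, which may depend on $x$. The auxiliary field $h$ selects the direction of the iron spins.

Let $\langle\cdots\rangle$ denote thermal averages and $[\cdots]$ averages over the disorder. The pressure is

$$p(K,h)=\lim_{\Lambda}\frac{[\ln Z_\Lambda]}{|\Lambda|},$$

where the limit is taken along growing boxes. It is convex and even in $h$. It depends neither on the boundary condition nor on the composition of a boundary layer of fixed thickness. For $h>0$ we put

$$
M(K,h)=\frac{p(K,h)-p(K,0)}{(1-x)\,h}. \tag{2}
$$

By convexity, $M(K,h)$ is a lower bound for the magnetization per Fe atom in the field $h$. As $h\downarrow0$ it decreases to the spontaneous magnetization $M(K)$. The Curie temperature $T_c(x)$ is the supremum of the temperatures at which $M(K)>0$.

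For the pure model we write $m_0(K)$ for the spontaneous magnetization and $K_0$ for the critical coupling. The theorems do not use the value of $K_0$. To convert them to kelvin we use the same two inputs as Ref. [3], namely $K_0=0.1573725(6)$ [13] and $T_c(0)=1043$ K. Thus

$$
K=\frac{164.1395\ \mathrm K}{T}. \tag{3}
$$

## III. CORRELATION INEQUALITIES

Write $\sigma_X=\prod_{j\in X}\sigma_j$. For a finite Ising system with nonnegative couplings and fields, the Griffiths inequalities [14] state that

$$
\langle\sigma_X\rangle\ge0,\qquad \langle\sigma_X\sigma_Y\rangle\ge\langle\sigma_X\rangle\langle\sigma_Y\rangle. \tag{4}
$$

It follows that $\langle\sigma_X\rangle$ cannot decrease when a coupling or a field is raised, or when a spin is fixed to $+1$.

Our bound is expressed through the polynomial

$$
\Delta(v)=\tfrac12\big\{(1+\sqrt v)^8+(1-\sqrt v)^8\big\}=1+28v+70v^2+28v^3+v^4
$$

and the function

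$$
\Phi_K(k)=\frac{\tanh^2k}{\Delta(w\tanh^2k)},\qquad w=\tanh^2 7K. \tag{5}
$$

Let $\Lambda$ be a finite box with all exterior spins fixed to $+1$. Let $\Lambda^\circ$ be the set of sites of $\Lambda$ whose eight neighbors lie in $\Lambda$. We call a system on $\Lambda$ *admissible* if it has no field and all its nearest-neighbor couplings lie in $[0,K]$. A vacancy is a site all of whose couplings vanish.

**Lemma.** *Take an admissible system, a site $o\in\Lambda$, a site $i\in\Lambda^\circ\setminus\{o\}$ and a set $N$ of neighbors of $i$. Give the bonds from $i$ to $N$ a common coupling $k$, and set the other bonds at $i$ to zero. Let $f(k)=\langle\sigma_o\rangle$. Then*

$$\frac{f(k)-f(0)}{\Phi_K(k)}$$

*is nonnegative and nondecreasing for $0<k\le K$.*

*Proof.* Put $t=\tanh k$, and let $\langle\cdots\rangle_0$ refer to $k=0$. We expand

$$\prod_{j\in N}e^{k\sigma_i\sigma_j}=\cosh^{|N|}k\,\prod_{j\in N}(1+t\sigma_i\sigma_j).$$

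At $k=0$ the spin $\sigma_i$ is free, so averaging over it keeps only the subsets $X\subset N$ of even size. This gives $f(k)-f(0)=P(k)/D(k)$, where

$$
D(k)=\sum_{X\ \rm even}t^{|X|}\langle\sigma_X\rangle_0=\frac{Z(k)}{Z(0)\cosh^{|N|}k}, \tag{6}
$$

$$
P(k)=\sum_{X\ \rm even}t^{|X|}\big(\langle\sigma_o\sigma_X\rangle_0-\langle\sigma_o\rangle_0\langle\sigma_X\rangle_0\big). \tag{7}
$$

The term $X=\emptyset$ of Eq. (7) vanishes, and the other terms are nonnegative by Eq. (4). Hence $P(k)/t^2$ is nonnegative and nondecreasing.

Next, Eq. (6) gives

$$
\frac{d\ln D}{dk}=\sum_{j\in N}\big(\langle\sigma_i\sigma_j\rangle-t\big). \tag{8}
$$

To bound these correlations we make three changes, none of which can lower them:

- every bond not incident to $i$ is raised to $K$;
- all eight bonds at $i$ are given the value $k$;
- every spin other than $\sigma_i$ and its eight neighbors is fixed to $+1$.

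The neighbors of $i$ lie on one sublattice, so no two of them are adjacent. What remains is therefore a star in which each outer spin feels a field $7K$. Up to a factor independent of $k$, its partition function is

$$
\cosh^8k\sum_{\sigma_i=\pm1}(1+\sigma_i\,t\tanh7K)^8=2\cosh^8k\;\Delta(wt^2).
$$

By symmetry, the correlation on each bond of this star is

$$t+\frac18\frac{d}{dk}\ln\Delta(wt^2).$$

The last derivative is nonnegative and $|N|\le8$. Equation (8) therefore yields

$$
\frac{d\ln D}{dk}\le\frac{d}{dk}\ln\Delta(wt^2).
$$

So $\Delta(wt^2)/D(k)$ is nondecreasing. The ratio in the lemma is the product of this function and $P(k)/t^2$. ∎

## IV. COMPARISON WITH THE PURE MODEL

**Theorem 1.** *Let $\lambda$ be any real number, $\xi\le0$ and $0\le x<1$. Suppose that $0<K'\le K$ and*

$$
\Phi_K(K')\le(1-x)^2\,\Phi_K(K). \tag{9}
$$

*Then $M(K,h)\ge m_0(K')$ for all $h>0$. In particular, the alloy is spontaneously magnetized whenever $K>K_0$ and*

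$$
R(x,K)\equiv(1-x)^2\,\frac{\Phi_K(K)}{\Phi_K(K_0)}>1. \tag{10}
$$

*Proof.* We proceed in four steps.

*(i) Removing the ruthenium.* Reversing all Ru spins changes $\lambda$ into $-\lambda$ and leaves the rest of Eq. (1) unchanged. This change of variables is familiar from random-site models [15]. We may thus assume $\lambda\le0$, so that all couplings are nonnegative.

Take the plus boundary condition, and make every site outside $\Lambda^\circ$ an Fe atom. Neither choice affects the pressure. We then set the field and all bonds touching Ru atoms to zero. By Eq. (4), this cannot raise the magnetization of an Fe site. Integrating $\partial_h\ln Z_\Lambda$, we obtain

$$
\ln Z_\Lambda(h)-\ln Z_\Lambda(0)\ge h\sum_{o\in\Lambda^\circ,\ o\ \rm Fe}\langle\sigma_o\rangle_{\rm dil}, \tag{11}
$$

where "dil" denotes the site-diluted ferromagnet in zero field. Fix $o\in\Lambda^\circ$ and condition on $o$ being Fe. We shall show that the conditional average of $\langle\sigma_o\rangle_{\rm dil}$ is at least $m_0(K')$.

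*(ii) The first sublattice.* By Eq. (9) and continuity, there is $K_1\in[K',K]$ with

$$
\Phi_K(K_1)=(1-x)\Phi_K(K),\qquad \Phi_K(K')\le(1-x)\Phi_K(K_1). \tag{12}
$$

Call the two simple cubic sublattices $A$ and $B$. Every bond has one end in each.

Take a site $i\in A\cap\Lambda^\circ$ other than $o$, and fix the state of all other sites. Let $N$ be the set of occupied neighbors of $i$. The bonds from $i$ to $N$ equal $K$ with probability $1-x$ and vanish otherwise. The lemma and Eq. (12) give

$$
\begin{aligned}
(1-x)f(K)+xf(0)&=f(0)+(1-x)\{f(K)-f(0)\}\\
&\ge f(0)+(1-x)\frac{\Phi_K(K)}{\Phi_K(K_1)}\{f(K_1)-f(0)\}=f(K_1).
\end{aligned} \tag{13}
$$

We may therefore replace $i$ by a site that is always occupied and has couplings $K_1$. This does not raise the averaged magnetization of $o$. The system stays admissible and the untreated sites stay independent, so we can repeat the operation for every such $i$.

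The remaining sites of $A$ are already occupied, and we lower their nonzero bonds to $K_1$ using Eq. (4). After this, a bond equals $K_1$ if its end in $B$ is occupied, and vanishes otherwise.

*(iii) The second sublattice.* We apply the same operation to the sites of $B$, with $(K,K_1)$ replaced by $(K_1,K')$. The analogue of Eq. (13) follows from the inequality in Eq. (12).

The outcome is the pure model on $\Lambda$ with coupling $K'$ and plus boundary condition. Its magnetization at $o$ is at least $m_0(K')$.

*(iv) The infinite-volume limit.* Averaging Eq. (11) now gives

$$[\ln Z_\Lambda(h)]-[\ln Z_\Lambda(0)]\ge h(1-x)\,|\Lambda^\circ|\,m_0(K').$$

Dividing by $|\Lambda|$ and letting $\Lambda$ grow proves the first claim.

Finally, if Eq. (10) holds, then by continuity Eq. (9) holds for some $K'\in(K_0,K]$. For this value $m_0(K')>0$. ∎

Step (i) uses only that the couplings involving Ru can be made nonnegative by reversing Ru spins. The theorem therefore survives the addition of any further-neighbor Ru couplings with this property. It also holds for $\lambda=0$ and arbitrary $\xi$, because the two species then decouple.

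## V. RESULTS AND DISCUSSION

### A. Critical temperatures

For each concentration, Table I gives a temperature $T_*$ at which $R>1$. By Theorem 1, $T_c(x)\ge T_*$ for all $\lambda$ and all $\xi\le0$. The entries are direct evaluations of Eqs. (3), (5) and (10), with $\tanh^2K_0=0.024363$. The uncertainty in $K_0$ does not affect the digits of $R$ shown.

**Table I.** Verification of Eq. (10).

| $x$ | $T_*$ (K) | $K$ | $\tanh^2K$ | $w$ | $R$ |
|---|---|---|---|---|---|
| 2% | 1010 | 0.162514 | 0.025953 | 0.66195 | 1.0013 |
| 4% | 977 | 0.168004 | 0.027702 | 0.68260 | 1.0010 |
| 6% | 942 | 0.174246 | 0.029757 | 0.70488 | 1.0014 |
| 8% | 905 | 0.181370 | 0.032187 | 0.72878 | 1.0019 |
| 10% | 866 | 0.189538 | 0.035081 | 0.75422 | 1.0021 |

Table II compares the bound with earlier results. It exceeds every measured value by at least fourteen times the quoted error.

**Table II.** Critical temperatures in kelvin. The mean-field and Monte Carlo columns refer to $\lambda=\xi=0.54-5.4x$.

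| $x$ | Lower bound ($\xi\le0$) | Experiment [2] | Mean field [1] | Monte Carlo [3] | Upper bound on $J(x)/J(0)$ |
|---|---|---|---|---|---|
| 2% | 1010 | 968(2) | 983 | – | 0.961 |
| 4% | 977 | 928(2) | 933 | 1002.7(4) | 0.952 |
| 6% | 942 | 908(2) | 893 | 978.5(3) | 0.967 |
| 8% | 905 | – | 863 | 953.0(4) | – |
| 10% | 866 | 838(2) | 842 | – | 0.970 |

Three conclusions follow.

First, if $J$ keeps its pure-iron value, no functions $\lambda(x)$ and $\xi(x)\le0$ reproduce even one of the four measurements.

Second, the model of Refs. [1,3] has $\lambda=\xi=0$ at $x=10\%$, a concentration that entered the fit but was not simulated. Its Curie temperature there is at least 866 K, against the measured 838(2) K.

Third, suppose that the Fe–Fe exchange is allowed to depend on $x$. Temperatures scale with $J$, so $T_c(x)\ge T_*J(x)/J(0)$. Agreement with experiment then requires

$$J(x)/J(0)\le T_c^{\rm exp}/T_*.$$

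The last column of Table II lists this ratio, computed from the upper end of the error bar. At $x=2\%$, for example, the Fe–Fe exchange must already have dropped by at least 3.9%.

### B. Magnetization and antiferromagnetic Ru–Ru bonds

Theorem 1 also shows how much order remains at the measured Curie temperature. Duminil-Copin and Tassion [16] proved that, for the Ising ferromagnet on a transitive lattice,

$$
m_0(K')\ge\sqrt{1-(K_0/K')^2}\qquad(K'>K_0). \tag{14}
$$

Table III gives values of $K'$ that satisfy Eq. (9) at $T=T_c^{\rm exp}$. At the temperature where the real alloy loses its order, the iron spins of any model with $\xi\le0$ retain at least 22 to 30% of their saturation magnetization.

For $\xi>0$ and $\lambda\ne0$ the model is frustrated, and Eq. (4) is not available. The following statement still holds.

**Theorem 2.** *Let $\lambda$ and $\xi$ be arbitrary, let $a=\max(|\lambda|,|\xi|)$, and let $K'$ be as in Theorem 1. Then, for all $h>0$,*

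$$
M(K,h)\ge m_0(K')-\frac{\varepsilon}{(1-x)h},\qquad
\varepsilon=8x^2\operatorname{artanh}\!\big(\tanh(|\xi|K)\tanh^2 7aK\big). \tag{15}
$$

*Proof.* Use free boundary conditions. Start from the system with $\xi=0$ and insert the Ru–Ru bonds one at a time. Inserting the bond $(u,v)$ multiplies the partition function by

$$\cosh(\xi K)\,\{1-\tanh(\xi K)\langle\sigma_u\sigma_v\rangle\},$$

where the average is taken before the insertion.

Given all other spins, $\sigma_u$ and $\sigma_v$ are then independent, and each feels a field of magnitude at most $7aK$. Hence $|\langle\sigma_u\sigma_v\rangle|\le\tanh^27aK$ for every $h$.

Put $s=\tanh(|\xi|K)\tanh^27aK$. Each insertion changes $\ln Z(h)-\ln Z(0)$ by at most

$$\ln\frac{1+s}{1-s}=2\operatorname{artanh}s.$$

There are on average $4x^2$ such bonds per site, so $p(K,h)-p(K,0)$ changes by at most $\varepsilon$. Theorem 1, applied with $\xi=0$, completes the proof. ∎

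**Table III.** Bounds at the measured Curie temperatures. The last two columns use $\lambda=\xi=0.54-5.4x$.

| $x$ | $K'$ | $\Phi_K(K')$ | $(1-x)^2\Phi_K(K)$ | $M(K)$ for $\xi\le0$ | $\varepsilon$ | $M(K,10^{-3})$ |
|---|---|---|---|---|---|---|
| 2% | 0.1640 | 0.01724 | 0.01725 | $\ge0.28$ | $\le5.3\times10^{-5}$ | $\ge0.22$ |
| 4% | 0.1650 | 0.01714 | 0.01715 | $\ge0.30$ | $\le1.1\times10^{-4}$ | $\ge0.18$ |
| 6% | 0.1626 | 0.01672 | 0.01673 | $\ge0.25$ | $\le8.1\times10^{-5}$ | $\ge0.16$ |
| 10% | 0.1615 | 0.01620 | 0.01622 | $\ge0.22$ | $0$ | $\ge0.22$ |

For the couplings of Refs. [1,3], frustration thus changes the field-dependent part of the free energy by at most about $10^{-4}k_BT$ per atom. The simulated critical temperatures in Table II also lie above $T_*$. Both facts suggest that the bound $T_c\ge T_*$ extends to these couplings. They do not prove it, since Eq. (15) gives no information as $h\to0$.

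### C. The mean-field fit

It remains to explain why the fit of Ref. [1] appeared to work. Using $1/(1+e^{-2K})=(1+\tanh K)/2$, its critical condition [Eq. (2) of Ref. [3]] can be written as

$$
(1-x)^2\tanh K-2x(1-x)\tanh\lambda K-x^2\tanh\xi K=\tfrac17. \tag{16}
$$

This is the Bethe condition for *independent* random bonds. It conflicts with exact properties of the alloy in two ways.

First, it lowers $T_c$ linearly in $\lambda$. By step (i) of Sec. IV, the exact $T_c$ is even in $\lambda$, and for $\xi\le0$ it is nondecreasing in $|\lambda|$. An isolated Ru spin couples its Fe neighbors ferromagnetically, whichever way it prefers to point.

Second, at $\lambda=\xi=0$, Eq. (16) charges a factor $(1-x)^2$ for the vacancies. It then predicts a relative drop of $T_c$ of about $2x$ for small $x$, whereas linearizing Eq. (10) allows at most $1.51x$. The measured drop at $x=2\%$ is $3.6x$.

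Both errors lower the predicted $T_c$, and this is what allowed the fit to reach the data.

## VI. CONCLUSION

We have proved that an unfrustrated Fe–Ru Ising alloy at coupling $K$ is at least as strongly magnetized as pure iron at the explicit coupling $K'$ of Eq. (9). The resulting bound on the Curie temperature holds at finite concentration and is uniform in the ruthenium couplings.

This extends the disagreement with experiment found numerically in Ref. [3] from one choice of parameters to a whole class of models. The class contains the original model at $x=10\%$. Within it, refitting the ruthenium couplings cannot restore agreement, and the Fe–Fe exchange must fall by at least 3 to 5%.

The main question left open is the zero-field bound for antiferromagnetic Ru–Ru bonds. It would require a proof of long-range order near $T_c$ that does not rely on the Griffiths inequalities.
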